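# CUE derivative moments from the Vandermonde determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grover, Mezzadri and Simm found the asymptotics of the joint moments of derivatives of the CUE characteristic polynomial in two regimes. Inside the unit disc the answer is a sum over contingency tables. Near the unit circle it is a sum of determinants weighted by Kostka numbers. We give short, independent proofs of both theorems, starting from Weyl's eigenvalue density. The first follows because a certain Vandermonde minor is almost block diagonal. The second follows from Parseval's identity and one Riemann sum. Both proofs also sharpen the error terms.

## 1. The theorems

Let $U$ be Haar distributed in $\mathrm U(N)$, and let $\Lambda(z)=\det(I-zU^\dagger)$. For lists $\mu=(\mu_1,\dots,\mu_K)$ and $\nu=(\nu_1,\dots,\nu_L)$ of non-negative integers, put

$$
M_{\mu,\nu}(z,N)=\mathbb E\Big[\prod_{i=1}^K\Lambda^{(\mu_i)}(z)\prod_{j=1}^L\overline{\Lambda^{(\nu_j)}(z)}\Big].
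$$

For any list $\mu$ we write $|\mu|=\sum\mu_i$, $\mu!=\prod\mu_i!$ and $t^\mu=\prod t_i^{\mu_i}$.

### Inside the disc

Define

$$
p_{a,b}(z,\bar z)=\sum_{k=0}^{\min(a,b)}\binom ak\binom bk\bar z^{\,a-k}z^{\,b-k},
$$

$$
T_{\mu,\nu}(z)=\frac{\mu!\,\nu!}{(1-|z|^2)^{KL+|\mu|+|\nu|}}\sum_{Q,R}\ \prod_{i=1}^K\prod_{j=1}^Lp_{Q_{ij},R_{ij}}(z,\bar z).
$$

Here $Q$ and $R$ range over the $K\times L$ matrices of non-negative integers such that $Q$ has row sums $\mu$ and $R$ has column sums $\nu$.

**Theorem 1.** *Let $d=K+L$. Whenever $|z|\le 1-(d+1)/N$,*

$$
\big|M_{\mu,\nu}(z,N)-T_{\mu,\nu}(z)\big|\le \mu!\,\nu!\,d!\,e^{2d}\,N^{\binom d2+|\mu|+|\nu|}\,e^{-2N(1-|z|)}. \tag{1}
$$

*In particular, for fixed $\alpha\in(0,1)$, uniformly in $|z|<1-N^{-\alpha}$,*

$$
M_{\mu,\nu}(z,N)=T_{\mu,\nu}(z)+O\big(e^{-N^{1-\alpha}}\big)\qquad(N\to\infty).
$$

This contains [GMS, Theorem 1.1], where the error is $O(e^{-N^\delta})$ for an unspecified $\delta>0$. The exponent $1-\alpha$ cannot be increased in general: for $\mu=\nu=(0)$ the error has modulus $|z|^{2N+2}/(1-|z|^2)$.

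### Near the circle

Now let $K=L=s$. In what follows, all partitions have at most $s$ parts. For a partition $\lambda$, let $\tilde\lambda$ be the list with entries $\tilde\lambda_i=\lambda_i+s-i$, $1\le i\le s$. The Kostka number $K_{\lambda\mu}$ counts the semistandard tableaux of shape $\lambda$ and content $\mu$. Define

$$
I_r(\tau)=\int_0^1\xi^re^{-\tau\xi}\,d\xi,\qquad
J_{\mu,\nu}(\tau)=\mu!\,\nu!\sum_{\lambda\vdash|\mu|}\ \sum_{\rho\vdash|\nu|}\frac{K_{\lambda\mu}K_{\rho\nu}}{\tilde\lambda!\,\tilde\rho!}\det\big(I_{\tilde\lambda_i+\tilde\rho_j}(\tau)\big)_{i,j=1}^s .
$$

**Theorem 2.** *Let $\tau=c+\bar c$. As $N\to\infty$, uniformly for $c$ in compact subsets of $\mathbb C$,*

$$
\frac{M_{\mu,\nu}(1-c/N,\,N)}{N^{|\mu|+|\nu|+s^2}}=J_{\mu,\nu}(\tau)+O(1/N).
$$

*Moreover, $J_{\mu,\nu}(\tau)>0$. At $c=0$ the entries of the determinant are $1/(\lambda_i+\rho_j+2s-i-j+1)$.*

This is [GMS, Theorem 1.2] with a rate of convergence added. These two theorems are the main results of [GMS]. Its separate results on the zeta function are not treated here.

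## 2. Earlier work and what is new

**Earlier results.** Diaconis and Gamburd [DG] treated $z=0$. Simm and Wei [SW] treated the first derivative in both regimes. On the unit circle, other formulas for higher derivatives appear in [BA], [KW] and, more recently, [Sn]. The role of the Kostka numbers was found independently in [AAKP], which differentiates general kernel determinants divided by Vandermonde determinants.

The only proofs of the two full statements that I know are those of [GMS]. Both begin by quoting the Akemann–Vernizzi formula [AV], which expresses averages of characteristic polynomials through the kernel of orthogonal polynomials.

- For Theorem 1, [GMS] lets $N\to\infty$ in that formula, evaluates the limit by Cauchy's determinant identity, and reduces $K\ne L$ to $K=L$. It then differentiates by Cauchy's integral formula and extracts coefficients. Uniformity in $|z|<1-N^{-\alpha}$ is indicated in one sentence, using a further cited lemma.
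- For Theorem 2, [GMS] derives a confluence lemma from a cited determinant expansion and applies it twice. It rewrites the resulting derivatives of the kernel and quotes their asymptotics from [SW]. A last step converts the answer into an integral to prove positivity.

**What is new.** The contribution is a shorter route to each theorem, together with the error terms above.

For Theorem 1, we place all the spectral parameters beside the eigenvalues in one Vandermonde matrix. The average becomes a minor whose diagonal blocks give the main term and whose off-diagonal blocks are exponentially small. We estimate it on concentric circles of *different* radii, where no denominator vanishes. One estimate then covers all $K$ and $L$, all derivatives and the whole range of $z$. The kernel formula, Cauchy's determinant, the reduction to $K=L$ and the separate uniformity argument are not needed.

For Theorem 2, we keep the average as a Parseval sum, in which the two sets of variables are already separated. The moment is then a Riemann sum for an integral that is visibly positive. There is no kernel to differentiate or estimate.

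**Credit for the ingredients.** The exact identities used below are known, and each is proved here in a few lines.

- Identity (5) and its derivation are, up to normalisation, due to Basor and Forrester [BF]; see also [CFKRS, §2].
- Identity (8) is a case of Gessel's identity [Ge]. Its proof here is an elementary form of the orthogonality method of Bump and Gamburd [BG].
- Expansion (9) is the binomial formula for Schur polynomials [Ma, I.3, Example 10]. Dehaye [De] used a form of it for derivative moments on the circle.
- Step 3 of Section 4 is a variant of the coefficient computation in [GMS].
- The positive integral in (11) appears in [GMS], where positivity is credited to Fei Wei.

## 3. Preliminaries

Write $[t^\mu]g$ for the coefficient of $t^\mu$ in $g$. The Vandermonde determinant is

$$
\Delta(w_1,\dots,w_n)=\det\big(w_i^{\,n-j}\big)_{i,j=1}^n=\prod_{i<j}(w_i-w_j).
$$

Let $u=(u_1,\dots,u_N)$ be the eigenvalues of $U$, so that $\bar u_k=1/u_k$. The only fact about random matrices that we use is Weyl's formula. For a symmetric Laurent polynomial $f$, it reads

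$$
\mathbb E f(u)=\frac1{N!}\int f(u)\,\Delta(u)\,\Delta(\bar u)\,du=\big[u_1^{N-1}u_2^{N-2}\cdots u_N^0\big]\,f(u)\Delta(u), \tag{2}
$$

where $du$ is the uniform probability measure on the torus $|u_1|=\dots=|u_N|=1$. For the second equality, expand $\Delta(\bar u)$. Its $N!$ terms contribute equally, because $f\Delta$ is alternating.

From now on we take

$$
f(u)=\prod_{k=1}^N\Big(\prod_{i=1}^K(1-x_i\bar u_k)\prod_{j=1}^L(1-y_ju_k)\Big),\qquad F(x,y)=\mathbb E f(u).
$$

The function $F$ is a polynomial in $x$ and $y$. Writing $z+t=(z+t_1,\dots,z+t_K)$, and similarly $\bar z+v$, Taylor's formula gives

$$
M_{\mu,\nu}(z,N)=\mu!\,\nu!\,[t^\mu v^\nu]\,F(z+t,\bar z+v). \tag{3}
$$

## 4. Proof of Theorem 1

Put

$$
V=\prod_{i<i'}(x_i-x_{i'})\prod_{j<j'}(y_{j'}-y_j),\qquad C=\prod_{i,j}(1-x_iy_j).
$$

We show that $F$ is close to $1/C$, and then expand $1/C$.

**Step 1: an almost block-diagonal minor.** Let $n=N+K+L$. Consider the $n\times n$ matrix whose rows are, in this order,

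$$
\begin{array}{ll}
(1,\ y_j,\ \dots,\ y_j^{\,n-1}), & j=1,\dots,L,\\[2pt]
(u_k^{\,n-1},\ \dots,\ u_k,\ 1), & k=1,\dots,N,\\[2pt]
(x_i^{\,n-1},\ \dots,\ x_i,\ 1), & i=1,\dots,K.
\end{array}
$$

Its determinant is $\Delta(1/y_1,\dots,1/y_L,u,x)\prod_jy_j^{\,n-1}$. Clearing denominators in the product formula, and using $u_k-x_i=u_k(1-x_i\bar u_k)$, we see that this equals

$$
V\,C\,(u_1\cdots u_N)^K f(u)\,\Delta(u). \tag{4}
$$

Take the coefficient of $\prod_ku_k^{K+N-k}$. In (4) it is $VCF$, by (2). In the matrix, $u_k$ occurs only in its own row, and $u_k^{K+N-k}$ is the diagonal entry of that row. So the coefficient is also the minor obtained by deleting the middle $N$ rows and columns:

$$
VCF=\det\begin{pmatrix}
\big(y_j^{\,l-1}\big)_{j\le L,\ l\le L} & \big(y_j^{\,N+L+l-1}\big)_{j\le L,\ l\le K}\\[4pt]
\big(x_i^{\,N+K+L-l}\big)_{i\le K,\ l\le L} & \big(x_i^{\,K-l}\big)_{i\le K,\ l\le K}
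\end{pmatrix}. \tag{5}
$$

Expand this determinant into its $d!$ terms. The diagonal blocks are Vandermonde matrices, so the terms that stay inside them add up to $V$. Every other term contains an entry from each off-diagonal block, and these entries have exponent at least $N$. Hence

$$
|VCF-V|\le d!\,r^{2N}\qquad\text{if all } |x_i|,|y_j|\le r\le1. \tag{6}
$$

**Step 2: circles of different radii.** Let $r=|z|+d/N$, so that $r\le1-1/N$ by hypothesis. Restrict the variables to the circles

$$
|x_i-z|=i/N\quad(1\le i\le K),\qquad |y_j-\bar z|=j/N\quad(1\le j\le L).
$$

All the variables then have modulus at most $r$. Each of the $\binom d2$ factors of $VC$ has modulus at least $1/N$: for $V$ because the radii differ by at least $1/N$, and for $C$ because $|x_iy_j|\le r$. Dividing (6) by $|VC|$ gives

$$
|F-1/C|\le d!\,N^{\binom d2}\,r^{2N}
$$

on these circles. The function $F-1/C$ is holomorphic near the product of the closed discs, and all the radii are at least $1/N$. Cauchy's inequality for Taylor coefficients therefore gives

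$$
\Big|[t^\mu v^\nu]\,(F-1/C)(z+t,\bar z+v)\Big|\le d!\,N^{\binom d2+|\mu|+|\nu|}\,r^{2N}. \tag{7}
$$

**Step 3: the main term.** Let $q=1-|z|^2$, and for the moment let $t$ and $v$ be single variables. Summing a geometric series in $t$, and then using $q(\bar z+v)=\bar z(q-zv)+v$, we get

$$
[t^a]\,\frac1{1-(z+t)(\bar z+v)}=\frac{(\bar z+v)^a}{(q-zv)^{a+1}}
=q^{-a}\sum_{k=0}^a\binom ak\bar z^{\,a-k}\frac{v^k}{(q-zv)^{k+1}} .
$$

The coefficient of $v^b$ in the last fraction is $\binom bkz^{b-k}q^{-b-1}$ if $k\le b$, and $0$ otherwise. So the coefficient of $t^av^b$ is $p_{a,b}(z,\bar z)/q^{a+b+1}$.

Now multiply out the $KL$ factors of $1/C$, taking the term $t_i^{Q_{ij}}v_j^{R_{ij}}$ from the factor indexed by $(i,j)$. We obtain $t^\mu v^\nu$ exactly when $Q$ has row sums $\mu$ and $R$ has column sums $\nu$. Thus

$$
\mu!\,\nu!\,[t^\mu v^\nu]\,\frac1{C(z+t,\bar z+v)}=T_{\mu,\nu}(z).
$$

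Together with (3), (7) and $r^{2N}\le e^{-2N(1-r)}=e^{2d}e^{-2N(1-|z|)}$, this proves (1).

If $|z|<1-N^{-\alpha}$, then (1) applies as soon as $N^{1-\alpha}\ge d+1$. Its right side is at most a constant times a fixed power of $N$ times $e^{-2N^{1-\alpha}}$, which is $O(e^{-N^{1-\alpha}})$. ∎

## 5. Proof of Theorem 2

For a list $m=(m_1,\dots,m_s)$, write $a_m(x)=\det(x_i^{m_k})_{i,k=1}^s$. The Kostka numbers enter through the classical equality of the two definitions of the Schur polynomial [St, Theorem 7.15.1]:

$$
\frac{a_{\tilde\lambda}(t)}{\Delta(t)}=\sum_{\eta\in\mathbb Z_{\ge0}^s,\ |\eta|=|\lambda|}K_{\lambda\eta}\,t^\eta. \tag{S}
$$

In particular, $K_{\lambda\eta}$ does not depend on the order of the entries of $\eta$.

**Step 1: Parseval's identity.** We have $\Delta(u,x)=\Delta(u)\Delta(x)\prod_{i,k}(u_k-x_i)$ and $(u_k-x_i)(\bar u_k-y_i)=(1-x_i\bar u_k)(1-y_iu_k)$. So (2) gives

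$$
\Delta(x)\Delta(y)F(x,y)=\frac1{N!}\int\Delta(u,x)\,\Delta(\bar u,y)\,du .
$$

Expand the determinant $\Delta(u,x)$ in the orthonormal monomials $u^e$. Such a monomial occurs only when $e_1,\dots,e_N$ are distinct elements of $\{0,\dots,N+s-1\}$. Its coefficient is then $\pm a_m(x)$, where $m_1>\dots>m_s$ are the unused exponents and the sign depends only on $e$. Each $m$ arises from $N!$ lists $e$. Therefore

$$
\Delta(x)\Delta(y)F(x,y)=\sum_{N+s>m_1>\dots>m_s\ge0}a_m(x)a_m(y)=\frac1{s!}\sum_{m\in B}a_m(x)a_m(y), \tag{8}
$$

where $B=\{0,\dots,N+s-1\}^s$. The last equality holds because the summand is symmetric in $m$ and vanishes when two entries agree.

**Step 2: Taylor coefficients.** Let $z\neq0$. The polynomial $a_m(z+t)$ is alternating in $t$, so it is a linear combination of the $a_{\tilde\lambda}(t)$. The coefficient of $a_{\tilde\lambda}(t)$ is that of the monomial $t^{\tilde\lambda}$. Since $t_i$ occurs only in row $i$, the binomial theorem gives

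$$
a_m(z+t)=\sum_\lambda z^{|m|-|\tilde\lambda|}\,\det\left(\binom{m_k}{\tilde\lambda_i}\right)_{i,k=1}^s a_{\tilde\lambda}(t). \tag{9}
$$

Divide by $\Delta(z+t)=\Delta(t)$. By (S), the coefficient of $t^\mu$ in the quotient is $z^{|m|-D_\mu}P_\mu(m)$, where

$$
D_\mu=|\mu|+\binom s2,\qquad P_\mu(m)=\sum_{\lambda\vdash|\mu|}K_{\lambda\mu}\det\left(\binom{m_k}{\tilde\lambda_i}\right)_{i,k=1}^s .
$$

Thus (3) and (8) give the exact formula

$$
M_{\mu,\nu}(z,N)=\frac{\mu!\,\nu!}{s!}\sum_{m\in B}z^{|m|-D_\mu}\,\bar z^{\,|m|-D_\nu}\,P_\mu(m)P_\nu(m). \tag{10}
$$

**Step 3: the Riemann sum.** Put $z=1-c/N$ and $m=N\xi$. For $m\in B$ the point $\xi$ stays bounded, and all the estimates below are uniform for bounded $c$. Since $\log z=-c/N+O(N^{-2})$,

$$
z^{|m|-D_\mu}\,\bar z^{\,|m|-D_\nu}=W(\xi)+O(1/N),\qquad W(\xi)=e^{-\tau(\xi_1+\dots+\xi_s)} .
$$

Since $N^{-b}\binom{N\xi_k}{b}=\xi_k^b/b!+O(1/N)$ for each fixed $b$,

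$$
N^{-D_\mu}P_\mu(m)=H_\mu(\xi)+O(1/N),\qquad H_\mu=\sum_{\lambda\vdash|\mu|}\frac{K_{\lambda\mu}}{\tilde\lambda!}\,a_{\tilde\lambda}.
$$

Divide (10) by $N^{D_\mu+D_\nu+s}=N^{|\mu|+|\nu|+s^2}$. Up to $O(1/N)$, the result is a Riemann sum of mesh $1/N$ over the cube $[0,1+s/N]^s$. The function $WH_\mu H_\nu$ and its gradient are uniformly bounded there. Hence

$$
\frac{M_{\mu,\nu}(1-c/N,\,N)}{N^{|\mu|+|\nu|+s^2}}=\frac{\mu!\,\nu!}{s!}\int_{[0,1]^s}W\,H_\mu H_\nu\,d\xi+O(1/N). \tag{11}
$$

The integral is strictly positive. Indeed, $W>0$ because $\tau$ is real. By (S), $H_\mu H_\nu$ is $\Delta^2$ times a polynomial with non-negative coefficients. That polynomial is not zero, because $K_{\lambda\mu}=K_{\rho\nu}=1$ for $\lambda=(|\mu|)$ and $\rho=(|\nu|)$.

To evaluate the integral, we use the standard proof of Andréief's identity. Expand $a_{\tilde\lambda}$ into its $s!$ terms, which contribute equally as in (2), and then integrate row by row:

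$$
\frac1{s!}\int_{[0,1]^s}W\,a_{\tilde\lambda}\,a_{\tilde\rho}\,d\xi
=\int_{[0,1]^s}\det\big(\xi_i^{\,\tilde\lambda_i+\tilde\rho_j}e^{-\tau\xi_i}\big)\,d\xi
=\det\big(I_{\tilde\lambda_i+\tilde\rho_j}(\tau)\big).
$$

So the main term in (11) is $J_{\mu,\nu}(\tau)$. The statement for $c=0$ follows from $I_r(0)=1/(r+1)$. ∎
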